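# A one-mixture proof of self-normalized concentration for sub-ψ vector processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whitehouse, Wu and Ramdas proved a time-uniform bound on $|V_t^{-1/2}S_t|$ for sub-$\psi$ processes in $\mathbb R^d$. Their proof establishes a scalar law of the iterated logarithm and transfers it through a hierarchy of nets distorted by $V_t$. We give a direct one-page proof that applies Ville's inequality once, to a rotation-invariant mixture. It covers every dimension and every choice of their parameters, and it improves their prefactor from $1/(1-\epsilon)$ to $1/(1-\epsilon^2/2)$. A second short argument gives a variant in which a determinant replaces the condition number.

## 1. The theorem

### Setting

Write $|\cdot|$ for the Euclidean norm, $\mathbb S$ for the unit sphere of $\mathbb R^d$, and $\sigma$ for the uniform probability measure on $\mathbb S$. A *cap of radius $r$* is a set $\{\nu\in\mathbb S:|\nu-\nu_0|\le r\}$ with $\nu_0\in\mathbb S$. Let $N(r)$ be the least number of such caps that cover $\mathbb S$.

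As in [1], let $\psi:[0,\lambda_{\max})\to[0,\infty)$ be differentiable and strictly convex, with $\psi(0)=\psi'(0)=0$ and $\sup\psi'=\infty$. Call $\psi$ *super-Gaussian* if $\psi(\lambda)/\lambda^2$ is nondecreasing.

The conjugate $\psi^*(x)=\sup_\lambda\{\lambda x-\psi(\lambda)\}$ is an increasing bijection of $[0,\infty)$, and the supremum is attained where $\psi'(\lambda)=x$. Put $g=(\psi^*)^{-1}$. For $y>0$, the identity $\psi^*(g(y))=y$ says that

$$
\lambda g(y)-\psi(\lambda)\le y\quad\text{for all }\lambda,\qquad\text{with equality at }\lambda(y):=(\psi')^{-1}(g(y))>0. \tag{1}
$$

Let $(S_t,V_t)_{t=0,1,\dots}$ be adapted, with $S_t\in\mathbb R^d$ and $V_t$ positive semidefinite. The pair is *sub-$\psi$* if, for every $\lambda\in[0,\lambda_{\max})$ and $\nu\in\mathbb S$, the process

$$
\exp\{\lambda\langle\nu,S_t\rangle-\psi(\lambda)\langle\nu,V_t\nu\rangle\}
$$

is dominated by a nonnegative supermartingale with initial mean at most 1. This normalization is implicit in [1].

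Fix $\alpha,\beta>1$, $\rho>0$ and $\epsilon,\delta\in(0,1)$. Fix a nondecreasing $h:[0,\infty)\to(0,\infty)$ with $\sum_{k\ge0}1/h(k)\le1$.

Let $W_t=V_t\vee\rho I$ be $V_t$ with all eigenvalues below $\rho$ raised to $\rho$. Let $a_t$ and $b_t$ be the smallest and largest eigenvalues of $W_t$. Set $\kappa_t=b_t/a_t$ and

$$
R_t=|W_t^{-1/2}S_t|,\qquad
L_t=\log\left[\frac{h(\log_\alpha(b_t/\rho))}{\delta\,(1-\beta^{-1})}\;\beta\sqrt{\kappa_t}\;N\!\left(\frac{\epsilon}{\beta\sqrt{\kappa_t}}\right)\right].
$$

Thus $L_t$ is exactly the quantity $L_\rho(V_t)$ of [1].

### Previous results

**Theorem A** (Whitehouse, Wu and Ramdas [1, Theorem 4.1]). *Let $(S_t,V_t)$ be sub-$\psi$ with $\psi$ super-Gaussian. With probability at least $1-\delta$, for all $t\ge0$,*

$$
R_t<\frac{\sqrt{a_t}}{1-\epsilon}\;g\!\left(\frac{\alpha L_t}{a_t}\right).
$$

They also prove a version for general $\psi$, with a supremum over directional variances in place of $a_t$.

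I know of no earlier proof of Theorem A other than the one in [1]. The related literature proves different statements:

- De la Peña, Klass and Lai [4] and Abbasi-Yadkori, Pál and Szepesvári [5] obtain determinant bounds for $\psi(\lambda)=\lambda^2/2$ by Gaussian mixing.
- Ziemann [6] and Chugg and Ramdas [7] obtain determinant bounds by the PAC-Bayes method. The latter treat general sub-$\psi$ processes, and note that neither their type of bound nor that of Theorem A dominates the other.
- Janz [8] proves Bennett-type determinant bounds in Hilbert space and sharpens the law of the iterated logarithm of [1]. His results are for martingales with bounded increments, normalized by the predictable covariance.

### What is new

The main contribution is the proof in Section 2 of the following statement.

**Theorem 1.** *Let $(S_t,V_t)$ be sub-$\psi$. With probability at least $1-\delta$, for all $t\ge0$,*

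$$
\Big(1-\frac{\epsilon^2}{2}\Big)R_t<\max_{a_t\le v\le b_t}\sqrt v\;g\!\left(\frac{\alpha L_t}{v}\right). \tag{2}
$$

*If $\psi$ is super-Gaussian, the maximum is attained at $v=a_t$.*

Since $1-\epsilon^2/2>1-\epsilon$, this contains both Theorem A and its version for general $\psi$. At the value $\epsilon=1/2$ suggested in [1], the prefactor drops from $2$ to $8/7$.

The idea is that a failure of (2) is visible from every direction in an ordinary round cap centred at the direction of $W_t^{-1}S_t$. That cap alone forces one fixed mixture to reach $1/\delta$.

The method of mixtures is classical [10, 4]. The geometric grid with weights $1/h(k)$ comes from [3, 1]. Priors on the sphere were used in place of nets, for bounds that are not self-normalized, by Chugg, Wang and Ramdas [9].

## 2. Proof of Theorem 1

Since $W_t\succeq V_t$, the process

$$
M_t(\lambda,\nu)=\exp\{\lambda\langle\nu,S_t\rangle-\psi(\lambda)\langle\nu,W_t\nu\rangle\}
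$$

is also dominated by a nonnegative supermartingale with initial mean at most 1. Hence any mixture $Z_t=\int M_t\,d\mu$, with $\mu$ a fixed measure of mass at most 1, satisfies Ville's inequality:

$$
\mathbb P(\exists t:\ Z_t\ge1/\delta)\le\delta. \tag{3}
$$

Indeed, let $\tau$ be the first such $t$. Optional stopping gives $\mathbb E M_{\tau\wedge n}(\lambda,\nu)\le1$ for every $\lambda,\nu,n$. By Tonelli's theorem, $1\ge\mathbb E Z_{\tau\wedge n}\ge\mathbb P(\tau\le n)/\delta$. Now let $n\to\infty$.

**The mixture.** For real $k\ge0$ and $u\in(0,1]$, put

$$
\ell(k,u)=\log\frac{h(k)\,N(\epsilon u)}{\delta\,(1-\beta^{-1})\,u},\qquad y(k,u)=\frac{\ell(k,u)}{\rho\alpha^k}.
$$

The function $\ell$ is positive, nondecreasing in $k$ and nonincreasing in $u$. Also $L_t=\ell\big(\log_\alpha(b_t/\rho),\,1/(\beta\sqrt{\kappa_t})\big)$. Define

$$
Z_t=\int_{\mathbb S}\int_0^1\sum_{k=0}^\infty\frac{M_t\big(\lambda(y(k,u)),\nu\big)}{h(k)}\,du\,\sigma(d\nu).
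$$

The integrand is measurable because $N$ and $\lambda(\cdot)$ are monotone, and the mixing measure has mass at most 1.

By (3), it suffices to show that $Z_t\ge1/\delta$ whenever (2) fails. Fix an outcome and a time at which (2) fails, and drop the subscript $t$. Note that $S\ne0$.

**Step 1: a whole cap sees the failure.** Write $\langle x,x'\rangle_W=\langle x,Wx'\rangle$, with norm $\|\cdot\|_W$. Write $S=cW\nu_0$ with $c>0$ and $\nu_0\in\mathbb S$. Then

$$
\langle\nu,S\rangle=c\langle\nu,\nu_0\rangle_W,\qquad R=c\|\nu_0\|_W.
$$

Let $C$ be the cap of radius $r=\epsilon/\sqrt\kappa$ about $\nu_0$. Since $N(r)$ congruent copies of $C$ cover $\mathbb S$, we have $\sigma(C)\ge1/N(r)$.

Let $\nu\in C$ and put $v=\|\nu\|_W^2\in[a,b]$. Then $\|\nu-\nu_0\|_W^2\le br^2=\epsilon^2a\le\epsilon^2\|\nu\|_W\|\nu_0\|_W$. Therefore

$$
2\langle\nu,\nu_0\rangle_W=\|\nu\|_W^2+\|\nu_0\|_W^2-\|\nu-\nu_0\|_W^2\ge(2-\epsilon^2)\|\nu\|_W\|\nu_0\|_W .
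$$

Multiplying by $c/2$ and using the failure of (2) gives

$$
\langle\nu,S\rangle\ge(1-\epsilon^2/2)\,R\sqrt v\ge v\,g(\alpha L/v). \tag{4}
$$

**Step 2: each direction in the cap contributes at least $N(r)/\delta$.** For this $\nu$, keep only the terms of $Z$ with

$$
k=\lfloor\log_\alpha(v/\rho)\rfloor,\qquad \frac1{\beta\sqrt\kappa}\le u\le\frac1{\sqrt\kappa}.
$$

Write $\ell=\ell(k,u)$, $y=y(k,u)$ and $\lambda=\lambda(y)$. Monotonicity gives $\ell(k,1/\sqrt\kappa)\le\ell\le L$, and the choice of $k$ gives $\ell\le vy\le\alpha\ell$.

In particular $y\le\alpha L/v$, so (4) yields $\langle\nu,S\rangle\ge v\,g(y)$. By the equality in (1),

$$
\log M(\lambda,\nu)\ge v\big(\lambda g(y)-\psi(\lambda)\big)=vy\ge\ell(k,1/\sqrt\kappa).
$$

Equivalently,

$$
\frac{M(\lambda,\nu)}{h(k)}\ge\frac{N(r)}{\delta}\cdot\frac{\sqrt\kappa}{1-\beta^{-1}}.
$$

The range of $u$ has length $(1-\beta^{-1})/\sqrt\kappa$. Integrating over $u$ and then over $\nu\in C$ gives

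$$
Z\ge\sigma(C)\,N(r)/\delta\ge1/\delta .
$$

This proves (2).

**Step 3: the super-Gaussian case.** Here $\psi(s\lambda)\le s^2\psi(\lambda)$ for $0<s\le1$. For any $y>0$ and $\lambda=\lambda(y)$, two uses of (1) give

$$
s\lambda\,g(s^2y)\le s^2y+\psi(s\lambda)\le s^2\big(y+\psi(\lambda)\big)=s^2\lambda\,g(y).
$$

So $g(s^2y)\le s\,g(y)$. Taking $s=\sqrt{a/v}$ and $y=\alpha L/a$ shows that $\sqrt v\,g(\alpha L/v)\le\sqrt a\,g(\alpha L/a)$ for every $v\ge a$. ∎

## 3. Comparison with the original proof

The only outside tools in Section 2 are optional stopping and Tonelli's theorem. The table lists the components of the proof in [1], numbered as in the arXiv version, and what becomes of each.

| Component of the proof in [1] | In Section 2 |
|---|---|
| Slope transform and line-crossing inequality, imported from [2] (A.4–A.6) | Not used |
| Rescaling of the process, of $\psi$ and of $\psi^*$ (2.4(3), A.2) | Not used |
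| Separate scalar law of the iterated logarithm (Theorem 3.1) | Replaced by the equality in (1) |
| Infinite family of nets, their random images under $V_t^{1/2}$, and the distortion lemma (6.1) | Replaced by one round cap and the expansion of a square |
| Approximating the norm on a net and absorbing the error | Not used |
| Union bounds over epochs, net points and resolutions, then a decomposition by the path of $\kappa_t$ | Replaced by one application of (3) |
| Duality between super-Gaussian and sub-Gaussian functions (A.1, A.3) | Replaced by the display in Step 3 |

What is retained from [1] is the allocation of error probability. The variables $k$ and $u$ account for the factors $h(\cdot)$ and $\beta\sqrt{\kappa_t}/(1-\beta^{-1})$, which are part of the statement of Theorem A. The covering number enters only through the bound $\sigma(C)\ge1/N(r)$.

## 4. A variant with a determinant

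This section is not needed for Theorem 1. If one does not insist on the exact form of $L_t$, then the cap, the variable $u$ and the tuning to $\delta$ can be dropped as well.

**Theorem 2.** *Let $(S_t,V_t)$ be sub-$\psi$ with $\psi$ super-Gaussian, and put*

$$
L_t'=\log\frac{h(\log_\alpha(a_t/\rho))}{\delta}+\frac12\log\det\frac{W_t}{a_t}+d\log\frac\alpha\epsilon .
$$

*With probability at least $1-\delta$, for all $t\ge0$,*

$$
R_t<\frac{\sqrt{a_t}}{1-\epsilon}\;g\!\left(\frac{L_t'}{a_t}\right).
$$

The normalized determinant also appears in Janz's results for bounded increments [8]. The proof uses a conjugate prior, as in [3]. It shrinks that prior towards the maximizer, a device of Blum and Kalai [11] that was applied to confidence sets in [12]. A symmetrization like the one below appears in [13].

*Proof.* Let $\Psi(x)=\psi(|x|)$ for $|x|<\lambda_{\max}$, and $\Psi(x)=\infty$ otherwise. This function is convex and even, and it grows at least linearly at infinity. So $c_m=\int_{\mathbb R^d} e^{-m\Psi}$ is positive and finite for each $m>0$. Define

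$$
Z_t^{(m)}=\frac1{c_m}\int_{0<|\theta|<\lambda_{\max}}M_t\big(|\theta|,\theta/|\theta|\big)\,e^{-m\Psi(\theta)}\,d\theta .
$$

Drop the subscript $t$. Put $D=\det(W/a)$, $z=\sqrt a\,W^{-1/2}S$ and $\eta=m/(a+m)$. We make two changes of variable.

First let $x=(W/a)^{1/2}\theta$. Then $|\theta|\le|x|$, $\langle\theta,S\rangle=\langle x,z\rangle$ and $\|\theta\|_W^2=a|x|^2$. Hence $\Psi(\theta)\le\Psi(x)$. Since $\psi$ is super-Gaussian, also $\psi(|\theta|)\,\|\theta\|_W^2/|\theta|^2\le a\Psi(x)$. Therefore

$$
Z^{(m)}\ge\frac1{c_m\sqrt D}\int_{\mathbb R^d} e^{\langle x,z\rangle-(a+m)\Psi(x)}\,dx .
$$

Next fix $x_0$ with $|x_0|<\lambda_{\max}$, and let $x=(1-\eta)x_0+\eta\xi$. Convexity gives $(a+m)\Psi(x)\le a\Psi(x_0)+m\Psi(\xi)$, so

$$
Z^{(m)}\ge\frac{\eta^d}{\sqrt D}\;e^{(1-\eta)\langle x_0,z\rangle-a\Psi(x_0)}\cdot\frac1{c_m}\int_{\mathbb R^d} e^{\eta\langle\xi,z\rangle}e^{-m\Psi(\xi)}\,d\xi .
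$$

The last factor is at least 1, because $\Psi$ is even and $\cosh\ge1$. Maximizing over $x_0$ gives

$$
Z^{(m)}\ge\frac{\eta^d}{\sqrt D}\,\exp\left\{a\,\psi^*\!\left(\frac{(1-\eta)R}{\sqrt a}\right)\right\}. \tag{5}
$$

Now apply (3) to $\sum_{k\ge0}Z_t^{(m_k)}/h(k)$, where $m_k=\rho\alpha^k\epsilon/(1-\epsilon)$. With probability at least $1-\delta$, we have $Z_t^{(m_k)}<h(k)/\delta$ for all $t$ and $k$.

For $k=\lfloor\log_\alpha(a/\rho)\rfloor$, the number $1/\eta=1+a/m_k$ lies in $[1/\epsilon,\alpha/\epsilon]$. Then (5) gives $a\,\psi^*\big((1-\epsilon)R/\sqrt a\big)<L'$, which is the claim. ∎

**Relation to Theorem A.** We have $\det(W_t/a_t)\le\kappa_t^{d-1}$. We also have $N(r)\ge r^{1-d}$. This is trivial for $d=1$. For $d\ge2$, a cap of radius $r$ lies in the boundary of a convex body contained in a ball of radius $r$, so its $\sigma$-measure is at most $r^{d-1}$. These two facts give

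$$
L_t-L_t'\ \ge\ d\log\frac\beta\alpha+\log\frac{\epsilon\sqrt{\kappa_t}}{1-\beta^{-1}}.
$$

Thus Theorem 2 also implies Theorem A whenever $\alpha\le\beta$ and $\epsilon\ge1-\beta^{-1}$. This includes the values $\alpha=1.05$, $\beta=2$, $\epsilon=1/2$ suggested in [1]. If only one eigenvalue of $W_t$ exceeds $a_t$, Theorem 2 pays $\frac12\log\kappa_t$ where Theorem A pays at least $\frac d2\log\kappa_t$. The full range of parameters in Theorem A is covered by Theorem 1.
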